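\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Comparison between the Clausius-Mossotti relation and the exact
conductivity of identical spheres with an imperfect interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Clausius-Mossotti (CM) relation is a lower bound on the
effective conductivity of every statistically homogeneous arrangement of
identical spheres whose interfacial resistance is at most $1/25$ of the
Torquato-Rintoul critical value. This holds at every volume fraction and
contrast, although all polarizabilities of sufficiently high order are
negative. The fraction $1/25$ cannot be raised above $1/3$. For a conducting
interface CM is an upper bound, and the two fractions become $1/13$ and
$1/2$. Furthermore, CM never changes sides at the critical value itself, but
always below it. The proofs rest on a new geometric inequality: in any
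packing of identical spheres, the mean multipole order of the interaction
field is less than 25. Finally, we treat coatings of finite thickness, and
bound from below the distance of identical uncoated spheres from the
Hashin-Shtrikman value.
\end{abstract}
\maketitle

In a 1995 Letter~\cite{TR}, Torquato and Rintoul (TR) bound the effective
conductivity $\sigma_e$ of identical spheres with a resistive or a conducting
interface, and identify critical interface strengths at which $\sigma_e$
equals the conductivity of the host. Fu and Resca (FR)~\cite{FR} point out
that these are the zeros of the dipolar polarizability. They also find
numerically that the Clausius-Mossotti (CM) relation lies very close to one
TR bound below the critical point, and to the other above it. This suggests,
to their surprise, that the corrections to CM have a single sign on each side
of that point.

Other bounds are due to Lipton and Vernescu~\cite{LV}, Lipton~\cite{Lipton},
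and Lipton and Talbot~\cite{LT}. They involve further geometric information,
such as the effective conductivity of the same arrangement with insulating,
perfectly conducting, or perfectly bonded inclusions. Cheng and
Torquato~\cite{CT} solve the cubic arrays by Rayleigh's method. To our
knowledge, CM itself, known here also as the Hasselman-Johnson
formula~\cite{HJ}, has not been shown to be a bound for all arrangements at
any nonzero subcritical interface strength. We prove such a result, and show
where the suggested one-sidedness fails.

Consider the response of one sphere of radius $a$ at every multipole order.
Let $\sigma_1$, $\sigma_2$, and $\sigma_s$ be the conductivities of the host,
the core, and a coating of thickness $\delta$. We use units with
$\sigma_1=1$, and put $\alpha=\sigma_2/\sigma_1$. A surface potential $Y_l$,
a spherical harmonic of degree $l\geq1$, draws a normal current $ls_lY_l/a$.
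This defines an equivalent conductivity $s_l$. In the resistance case,
$\delta\to0$ at fixed $R=\delta\sigma_2/(a\sigma_s)$, and the potential just
outside is $1+lR$ times that just inside. In the conductance case,
$\delta\to0$ at fixed $C=\delta\sigma_s/(a\sigma_1)$, and the surface draws
an extra current $l(l+1)CY_l/a$. Hence
\begin{equation}
s_l=\frac{\alpha}{1+lR}\qquad\text{or}\qquad s_l=\alpha+(l+1)C,
\label{sl}
\end{equation}
respectively. The dipolar polarizability is $\gamma=a^3(s_1-1)/(s_1+2)$, and
it vanishes at the critical values $R_c=\alpha-1$ and $C_c=(1-\alpha)/2$. At
volume fraction $\Phi$, the CM relation reads
\begin{equation}
\sigma_{\rm CM}=1+\Phi t,\qquad
t=\frac{3\gamma}{a^3-\Phi\gamma}=\frac{s_1-1}{1+\kappa(s_1-1)},\qquad
\kappa=\frac{1-\Phi}{3}.
\label{cm}
\end{equation}

Above the critical point the situation is elementary. For $R\geq R_c$ we have
$s_l\leq s_1\leq1$, so comparison with uncoated spheres of conductivity $s_1$
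and the Hashin-Shtrikman bound~\cite{HS} give $\sigma_e\leq\sigma_{\rm CM}$.
The reverse holds for $C\geq C_c$. Below the critical point this argument
fails. However small $R>0$ or $C>0$ may be, $s_l-1$ is opposite in sign to
$s_1-1$ for all large $l$.

By an \emph{arrangement} we mean any stationary ergodic distribution of
nonoverlapping spheres of radius $a$, with $\Phi>0$. Contacts are allowed,
and periodic arrays are included. If the effective tensor is not isotropic,
$\sigma_e$ denotes one third of its trace. Put
$\varepsilon=900(\Phi/8)^{52/3}$. In the resistance case, for every
$\alpha>1$, we shall prove the following.
\begin{enumerate}
\item[(i)] \emph{If $0\leq R\leq R_c/25$, then $\sigma_e>\sigma_{\rm CM}$ for
every arrangement.}
\item[(ii)] \emph{If $(1-\varepsilon)R_c<R<R_c$, then
$\sigma_e<\sigma_{\rm CM}$ for every arrangement of volume fraction $\Phi$.}
\item[(iii)] \emph{If $R_c/3<R<R_c$, then $\sigma_e<\sigma_{\rm CM}$ for the
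three cubic Bravais lattices at every volume fraction, whereas
$\sigma_e>\sigma_{\rm CM}$ for some other array with an isotropic effective
tensor.}
\end{enumerate}
\emph{In the conductance case, for every $0<\alpha<1$, the same statements
hold with the inequalities between $\sigma_e$ and $\sigma_{\rm CM}$ reversed.
The three ranges are then $0\leq C\leq C_c/13$, $(1-\varepsilon)C_c<C<C_c$,
and $C_c/2<C<C_c$.} Since $R$ and $C$ vary as $1/a$ for given materials, (i)
applies whenever the radius is at least 25, or 13, times the critical radius.

We first reduce these statements to geometry. This step is of a standard
kind. We use superposed dipole fields as trial fields, as in the bounds of
Beran and Torquato~\cite{Beran} and in the spirit of TR, and we resolve them
into multipoles, as in Ref.~\cite{Felderhof}.

Let $\chi$ be the indicator function of the spheres, and let
$\langle\cdot\rangle$ denote a volume average. Let $N$ be the stationary
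matrix field of mean zero obtained from $\chi-\Phi$ by the Fourier multiplier
$\mathbf{kk}/k^2$. Then $N=\nabla\nabla\psi$ with $\nabla^2\psi=\chi-\Phi$,
and $\langle|N|^2\rangle=\Phi(1-\Phi)$, where $|N|^2$ is the sum of the
squared entries. Inside a sphere, with the origin at its center,
\[
\psi=\kappa r^2/2+h,\qquad h=\sum_n h_n,
\]
where $h_n$ is a homogeneous harmonic polynomial of degree $n$. We define
\begin{equation}
z_l=\tfrac13\bigl\langle\chi\,|\nabla\nabla h_{l+1}|^2\bigr\rangle,\qquad
z=\sum_{l\geq1}z_l,\qquad L=\frac1z\sum_{l\geq1}l\,z_l .
\label{zl}
\end{equation}
These numbers depend only on the arrangement. We call $L$ the mean multipole
order. Different degrees are orthogonal in a sphere, and $\nabla\nabla h$ is
the traceless part of $N$ there. Therefore
\begin{equation}
z\leq\tfrac13\bigl\langle|N|^2-\tfrac13(\chi-\Phi)^2\bigr\rangle
=\tfrac29\Phi(1-\Phi).
\label{zmax}
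\end{equation}

For a unit vector $\mathbf E$, take
$\mathbf e=\mathbf E-tN\mathbf E$ and
$\mathbf j=\mathbf e+t\chi\mathbf E$. The first field is a gradient with mean
$\mathbf E$. The second has no divergence, and its mean is
$\sigma_{\rm CM}\mathbf E$. With $m=1-\kappa t$, Eq.~(\ref{cm}) gives
$t=(s_1-1)m$, so that inside the spheres
\[
\mathbf e=m\mathbf E-t(\nabla\nabla h)\mathbf E,\qquad
\mathbf j=s_1m\mathbf E-t(\nabla\nabla h)\mathbf E .
\]
We use these fields in the host. In each sphere we use the exact solution
having the same surface potential as $\mathbf e$, or the same normal current
as $\mathbf j$. By the definition of $s_l$, the sphere and its interface then
dissipate $\sum_ls_l\int|\mathbf e_l|^2$ or
$\sum_ls_l^{-1}\int|\mathbf j_l|^2$. The subscript selects the part that is
the gradient of a harmonic of degree $l$.

Let $W$ and $W^*$ be the two dissipations per unit volume, averaged over
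three orthogonal directions of $\mathbf E$. The cross terms between
$\mathbf E$ and $(\nabla\nabla h)\mathbf E$ drop out of this average, because
$\nabla\nabla h$ is traceless. Thus
\[
W=1+\Phi\kappa t^2+(s_1-1)\Phi m^2+t^2\sum_l(s_l-1)z_l ,
\]
where the first three terms add up to $1+\Phi t(\kappa t+m)=\sigma_{\rm CM}$.
The host contributes equally to $W$ and $W^*$, and the uniform interior
fields contribute $s_1\Phi m^2$ to each. Hence
$W^*=W+t^2\sum_l(s_l^{-1}-s_l)z_l$. The Dirichlet and Thomson principles give
$2\sigma_{\rm CM}-W^*\leq\sigma_e\leq W$, that is,
\begin{equation}
t^2\sum_l\Bigl(1-\frac1{s_l}\Bigr)z_l\;\leq\;\sigma_e-\sigma_{\rm CM}
\;\leq\;t^2\sum_l(s_l-1)z_l .
\label{two}
\end{equation}
This holds for any radially symmetric sphere. By Eq.~(\ref{sl}), one of the
two weights is linear in $l$ in each TR limit, and we obtain
\begin{align}
\sigma_e-\sigma_{\rm CM}&\geq t^2z\,(R_c-LR)/\alpha
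&&\text{(resistance)},\label{res}\\
\sigma_e-\sigma_{\rm CM}&\leq t^2z\,[(L+1)C-2C_c]
&&\text{(conductance)}.\label{con}
\end{align}

Now, our central result is that \emph{every arrangement satisfies}
\begin{equation}
L<25,\qquad z-z_1\geq600\,\Phi\,(\Phi/8)^{52/3}.
\label{main}
\end{equation}
Statement (i) follows at once from Eqs.~(\ref{res})--(\ref{main}). The
difficulty in Eq.~(\ref{main}) is that the fields of different neighbors can
cancel at low orders, as they do in a cubic lattice. We must show that they
cannot nearly cancel at all low orders together, even if the spacing of the
spheres varies over many scales.

To prove Eq.~(\ref{main}), we express $z_l$ through the centers
$\mathbf x_i$. Write
$\mathbf x_j-\mathbf x_i=r_{ij}\boldsymbol\omega_{ij}$ with
$|\boldsymbol\omega_{ij}|=1$. A bar will denote an average over the spheres
$i$, and sums over $j$ exclude $j=i$. For $n\geq3$, define the absolutely
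convergent sums
\begin{equation}
f_{in}(\boldsymbol\omega)=\sum_j\Bigl(\frac a{r_{ij}}\Bigr)^{n+1}
P_n(\boldsymbol\omega\cdot\boldsymbol\omega_{ij}),\qquad
b_n^2=\overline{\|f_{in}\|^2}.
\label{f}
\end{equation}
Here $\|f\|^2=(2n+1)\int f^2d\boldsymbol\omega/4\pi$ for a spherical harmonic
of degree $n$. By the addition theorem, each Legendre polynomial in
Eq.~(\ref{f}) has norm one, and $|f(\boldsymbol\omega)|\leq\|f\|$.

The third derivatives of $\psi$ are the sums of those of the single-sphere
potentials, which are quadratic inside and equal to $-a^3/(3r)$ outside. To
see this, replace $k^2$ by $k^2+k_0^2$ in the multiplier and let $k_0\to0$.
The screened field tends to $N$ in mean square, and the third derivatives of
the screened potentials are $O(r^{-4})$ uniformly in $k_0$, so that dominated
convergence applies. Expanding $1/r$ in Legendre polynomials, we find
$h_n(a\boldsymbol\omega)=-a^2f_{in}(\boldsymbol\omega)/3$ in sphere $i$, for
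$n\geq3$. A homogeneous harmonic $H$ of degree $n$ satisfies
$\int|\nabla H|^2=n(2n+1)\int H^2$ on the unit sphere. Using this twice and
integrating over the radius, we get
\begin{equation}
z_{n-1}=\frac\Phi9\,n(n-1)\,b_n^2,\qquad n\geq3.
\label{zb}
\end{equation}

Next we need a packing estimate. Let $d_i\geq2a$ be the distance from
$\mathbf x_i$ to the nearest other center. Since $r_{ij}\geq\max(d_i,d_j)$,
the balls of radius $d_j/2$ about the centers are disjoint. For $r\geq d_i$,
ball $i$ and all the balls with $r_{ij}\leq r$ lie within a distance $3r/2$
of $\mathbf x_i$. Comparing volumes gives
$\sum_{j:\,r_{ij}\leq r}d_j^3\leq27r^3-d_i^3$. Hence, for $q>3$,
\begin{equation}
\sum_j\frac{d_j^3}{r_{ij}^q}\leq
q\int_{d_i}^\infty\frac{27r^3-d_i^3}{r^{q+1}}\,dr=c_q\,d_i^{3-q},\qquad
c_q=\frac{27q}{q-3}-1.
\label{pack}
\end{equation}
We shall use $c_6=53$ and $c_{26}<30$.

Any nonnegative quantity $g_{ij}$ defined in a translation-invariant way
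obeys the exchange rule
$\overline{\sum_jg_{ij}}=\overline{\sum_jg_{ji}}$. For a periodic array this
is a relabeling, and in general it is the mass-transport identity for
stationary point processes~\cite{Mecke}. For $\mu,\nu\geq0$ we have
\[
d_i^{-\mu}d_j^{-\nu}+d_j^{-\mu}d_i^{-\nu}\leq
d_i^{-\mu-\nu-3}d_j^3+d_j^{-\mu-\nu-3}d_i^3 ,
\]
since the right side exceeds the left by
$d_i^3d_j^3(d_i^{-\mu-3}-d_j^{-\mu-3})(d_i^{-\nu-3}-d_j^{-\nu-3})\geq0$.
The exchange rule and Eq.~(\ref{pack}) then yield
\begin{equation}
\overline{\sum_jd_i^{-\mu}d_j^{-\nu}r_{ij}^{-q}}\leq
c_q\,\overline{d_i^{-\mu-\nu-q}}.
\label{pair}
\end{equation}

We shall compare both the high and the low orders with the single number
$D>0$ defined by
\[
D^2=\overline{(a/d_i)^{52}} .
\]
For $n\geq25$, the condition $r_{ij}\geq2a$ gives
$\|f_{in}\|\leq2^{25-n}\sum_j(a/r_{ij})^{26}$. By the Schwarz inequality and
Eq.~(\ref{pack}),
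\[
\Bigl(\sum_jr_{ij}^{-26}\Bigr)^2\leq
c_{26}\,d_i^{-23}\sum_jd_j^{-3}r_{ij}^{-26}.
\]
Averaging with Eq.~(\ref{pair}), we obtain the upper estimate
\begin{equation}
b_n\leq30\cdot2^{25-n}D,\qquad n\geq25.
\label{high}
\end{equation}

For the low orders we borrow the idea of Tur\'an's power-sum
method~\cite{Turan}, which is to combine several orders so that one term of
the sum dominates. Let
\[
p(y)=y^5\Bigl(\frac{1+y+y^2}{3}\Bigr)^{10}=\sum_{n=5}^{25}p_ny^n,
\]
so that $p_n\geq0$ and $p(1)=1$. For $0<u\leq1$, Laplace's integral for $P_n$
gives
\[
G(u,\theta)\equiv\sum_{n=5}^{25}p_nu^{n+1}P_n(\cos\theta)
=\frac u\pi\int_0^\pi
p\bigl(u\cos\theta+{\rm i}u\sin\theta\cos\varphi\bigr)\,d\varphi .
\]
For $y=\xi+{\rm i}\eta$ in the unit disk,
$|1+y+y^2|^2=(1+\xi+\xi^2-\eta^2)^2+\eta^2(1+2\xi)^2$ is convex in $\eta^2$.
At fixed $\xi$ it is therefore largest on the real axis or on the unit
circle, so that
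\[
|1+y+y^2|\leq\max\bigl(1+\xi+\xi^2,\,|1+2\xi|\bigr)\leq1+2\max(\xi,0).
\]
Consequently,
\begin{equation}
G(1,0)=1,\qquad
|G(u,\theta)|\leq u^6\Bigl[\frac{1+2\max(u\cos\theta,0)}{3}\Bigr]^{10}.
\label{G}
\end{equation}

For each sphere $i$ choose a nearest neighbor $i'$, breaking ties
lexicographically. Let $u_j=d_i/r_{ij}\leq1$, and let $\theta_j$ be the angle
between $\boldsymbol\omega_{ij}$ and $\boldsymbol\omega_{ii'}$. Define
\begin{equation}
F_i=\sum_{n=5}^{25}p_n\Bigl(\frac{d_i}a\Bigr)^{n+1}
f_{in}(\boldsymbol\omega_{ii'})=\sum_jG(u_j,\theta_j).
\label{F}
\end{equation}
The term $j=i'$ equals one. For any other $j$ we have
$d_j^2\leq r_{i'j}^2=r_{ij}^2+d_i^2-2r_{ij}d_i\cos\theta_j$, which means
\[
u_j\cos\theta_j\leq\tfrac12+v_{ij},\qquad
v_{ij}=\frac{d_i^2-d_j^2}{2r_{ij}^2},\qquad |v_{ij}|<\tfrac12 .
\]
Equation~(\ref{G}) now gives
\begin{equation}
F_i\geq1-\Bigl(\frac23\Bigr)^{10}\sum_j\Bigl(\frac{d_i}{r_{ij}}\Bigr)^6
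(1+v_{ij})^{10}.
\label{Flow}
\end{equation}

The right side can be negative for an isolated sphere near a dense cluster.
However, its average with the weight $d_i^{-52}$ is positive. Consider a pair
with $d_i\leq d_j$, and put $v=v_{ji}=-v_{ij}\geq0$ and
$\tau=(d_i/d_j)^{46}$. Since $r_{ij}\geq d_j$, we have
$(d_i/d_j)^2\leq1-2v\leq(1-v)^2$, and hence $\tau\leq(1-v)^{10}$. It follows
that
\[
\tau\bigl[(1+v)^{10}-1\bigr]\leq(1-v^2)^{10}-(1-v)^{10}\leq1-(1-v)^{10}.
\]
Equivalently,
\[
d_i^{-46}(1+v_{ij})^{10}+d_j^{-46}(1+v_{ji})^{10}\leq d_i^{-46}+d_j^{-46},
\]
which is symmetric in $i$ and $j$, and so holds for every pair. By the
exchange rule and Eq.~(\ref{pair}),
\[
\overline{\sum_jd_i^{-46}r_{ij}^{-6}(1+v_{ij})^{10}}\leq
\overline{\sum_jd_i^{-46}r_{ij}^{-6}}\leq53\,\overline{d_i^{-52}}.
\]
Inserting this in Eq.~(\ref{Flow}), we find
\begin{equation}
\overline{(a/d_i)^{52}F_i}\geq\bigl[1-53(2/3)^{10}\bigr]D^2
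=\frac{4777}{59049}D^2>0.08\,D^2.
\label{avg}
\end{equation}

On the other hand, let $B$ be the largest of $b_5,\dots,b_{25}$. In the first
form of Eq.~(\ref{F}) we use $|f_{in}|\leq\|f_{in}\|$, the bound
$(a/d_i)^{51-n}\leq2^{n-25}(a/d_i)^{26}$, and the Schwarz inequality. This
gives
\[
\overline{(a/d_i)^{52}F_i}\leq D\sum_{n=5}^{25}p_n2^{n-25}b_n
\leq2^{-25}p(2)\,DB=\Bigl(\frac7{12}\Bigr)^{10}DB\leq0.0046\,DB.
\]
Comparison with Eq.~(\ref{avg}) yields the lower estimate
\begin{equation}
B>17D.
\label{low}
\end{equation}

By Eqs.~(\ref{high}) and (\ref{low}), $b_{26+k}\leq2^{-k}B$ for $k\geq0$.
Also, $(26-n)n(n-1)\geq420$ for $5\leq n\leq25$, because this function is
log-concave with end values 420 and 600. We discard all the nonnegative terms
except the one containing $B$, and obtain from Eq.~(\ref{zb})
\[
\frac9\Phi\sum_l(25-l)z_l\geq
B^2\Bigl[420-\sum_{k\geq1}\frac{k(k+25)(k+26)}{4^k}\Bigr]
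=B^2\Bigl[420-\frac{8864}{27}\Bigr]>0.
\]
This proves $L<25$. Moreover, the disjoint balls of radius $d_i/2$ occupy a
volume fraction of at most one, so $\overline{(d_i/a)^3}\leq8/\Phi$. Jensen's
inequality then gives $D^2\geq(\Phi/8)^{52/3}$. By Eqs.~(\ref{zb}) and
(\ref{low}), $z-z_1\geq20\Phi B^2/9\geq600\,\Phi D^2$, which completes the
proof of Eq.~(\ref{main}).

We turn to statement (ii). Let $w=1-z_1/z$. Equations~(\ref{zmax}) and
(\ref{main}) give $3\varepsilon\leq w\leq1$. In the resistance case, $s_l$
decreases with $l$. For $R\geq R_c/2$, the upper bound in Eq.~(\ref{two}) and
the inequality $1+2R\leq2(1+R)$ give
\[
\frac{\sigma_e-\sigma_{\rm CM}}{t^2z}\leq
(1-w)\frac{R_c-R}{1+R}+w\frac{R_c-2R}{1+2R}
\leq\frac{(1-w/2)R_c-R}{1+R}.
\]
In the conductance case, $s_l$ increases with $l$. For $C\geq2C_c/3$, the
lower bound and the inequality $\alpha+3C\leq\frac32(\alpha+2C)$ give
\[
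\frac{\sigma_e-\sigma_{\rm CM}}{t^2z}\geq
(1-w)\frac{2C-2C_c}{\alpha+2C}+w\frac{3C-2C_c}{\alpha+3C}
\geq\frac{2[C-(1-w/3)C_c]}{\alpha+2C}.
\]
This proves (ii) in both cases. Thus $\sigma_e$ touches the CM curve at the
critical point without crossing it, whatever the arrangement. The difference
is of order $\gamma^2$ there, so this does not conflict with the approximate
coincidences reported by FR.

For statement (iii), note that no harmonic of degree two or three is
invariant under the full cubic group. Hence $z_1=z_2=0$ in the cubic Bravais
lattices, while $z>0$ by Eq.~(\ref{main}). If $R>R_c/3$, then $s_l<1$ for all
$l\geq3$. If $C>C_c/2$, then $s_l>1$ for all $l\geq3$. The first half of
(iii) follows from Eq.~(\ref{two}).

For the second half, Eqs.~(\ref{res}) and (\ref{con}) show that it suffices
to find arrays of cubic symmetry with $L$ arbitrarily close to one. Place six
centers at the points $\pm1$ of the coordinate axes, and repeat this
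octahedron on a simple cubic lattice of period $\Lambda$. At a vertex, with
angles measured from its axis, the other five vertices give
$\sum P_2(\cos\theta)/r^3=2^{-3/2}+1/8$. The second derivatives of the
periodic Green function differ from the free ones by $O(\Lambda^{-3})$, so
$z_1>0$ for a sufficiently large $\Lambda$. Now let $a\to0$ with the centers
fixed. The field $\nabla\nabla h$ is proportional to $a^3$, so that
$z_l/\Phi$ is proportional to $a^{2l+4}$. Therefore $L\to1$, as required.

We can also identify the best constants in (i). Fix an arrangement, put
$R=\lambda R_c$ with $0<\lambda<1$, and let $\alpha\to1^+$. Since
$\sum lz_l$ is finite, dominated convergence applies to both sides of
Eq.~(\ref{two}), and
\[
\frac{\sigma_e-\sigma_{\rm CM}}{t^2R_c}\longrightarrow z(1-\lambda L).
\]
For $C=\lambda C_c$ and $\alpha\to1^-$, the corresponding limit is
$z[\lambda(L+1)-2]$. Hence the thresholds $R_c/L$ and $2C_c/(L+1)$ in
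Eqs.~(\ref{res}) and (\ref{con}) are exact at weak contrast, for each
arrangement. The optimal fractions in (i) are therefore $1/K$ and $2/(K+1)$,
where $K$ is the supremum of $L$ over all arrangements. The cubic lattices
and Eq.~(\ref{main}) show that
\[
3\leq K\leq25.
\]
We have not determined $K$, and our proof does not cover spheres of unequal
radii.

The thin-coating limit is not essential. Let the coating have a finite
thickness $\delta$, and let $a_0=a-\delta$ be the radius of the core. As
trial fields for one sphere, take a purely radial current in the coating, or
a potential independent of $r$ in the coating, each continued harmonically
into the core. These give, respectively,
\[
\frac1{s_l}\leq\frac a{a_0\sigma_2}+\frac{l\delta}{a_0\sigma_s},\qquad
s_l\leq\frac{a_0\sigma_2+(l+1)\delta\sigma_s}{a}.
\]
We insert them in Eq.~(\ref{two}) and use $L<25$. With $\sigma_{\rm CM}$
computed from the exact polarizability of the coated sphere, Eq.~(1) of FR,
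every arrangement then satisfies
\begin{align}
\sigma_e&\geq\sigma_{\rm CM}\quad\text{if}\quad
a/\sigma_2+25\,\delta/\sigma_s\leq a_0/\sigma_1,\\
\sigma_e&\leq\sigma_{\rm CM}\quad\text{if}\quad
a_0\sigma_2+26\,\delta\sigma_s\leq a\sigma_1 .
\end{align}

Finally, consider a perfect interface, where $s_l=\alpha$ for all $l$. Then
CM is a Hashin-Shtrikman bound, and it is attained by assemblages of spheres
of infinitely many sizes~\cite{HS}. For spheres of a single size,
Eqs.~(\ref{two}) and (\ref{main}) give instead
\begin{equation}
|\sigma_e-\sigma_{\rm CM}|\geq
600\,\Phi\,(\Phi/8)^{52/3}\;\frac{t^2\,|\alpha-1|}{\max(\alpha,1)} .
\end{equation}
This gap, like $\varepsilon$, is numerically very small, and we do not claim
that the exponent is optimal. It is nevertheless uniform in the arrangement.
At fixed $\Phi$ and $\alpha\neq1$, no sequence of arrangements of identical
spheres can approach the CM value, however many length scales it involves.

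\end{document}
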